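# Cooperativity Limits for Interfacing Gottesman-Kitaev-Preskill Qubits to Quantum Memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavity reflection can entangle a long-lived quantum memory with an optical Gottesman-Kitaev-Preskill (GKP) qubit, but existing deterministic gates have an error of order $C_0^{-1/2}$, where $C_0$ is the internal cooperativity. We determine how far this error can be lowered with one three-level atom and no auxiliary matter qubit. A gate built from one squeezed pulse and Gaussian operations reaches error $(2+o(1))\ln C_0/C_0$. The best single-pass error, over all probe states and optical decoders, is asymptotically $\ln(eC_0/4)/C_0$. With repeated reflections and ideal optical logic, the error can be made arbitrarily small if and only if $C_0\ge 16+12\sqrt2\approx33$. Strictly above this threshold, our gate is exact except for a heralded failure whose probability decays exponentially in the number of reflections.

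## I. Introduction

Bosonic encodings protect quantum information carried by light. The GKP encoding [1] is especially convenient, because it corrects small displacements and its Clifford gates are Gaussian. Light is hard to store for long, however, so networks based on GKP qubits need an interface to matter.

Dhara, Jiang and Guha [2] proposed such an interface using the cavity reflection of Duan and Kimble [3]. A coherent pulse acquires a memory-dependent phase, displaces the GKP qubit, and is disentangled by a second reflection. Kikura et al. [4] later obtained a conditional displacement from one reflection off a driven four-level atom. Both gates balance cavity loss against spontaneous emission, which leaves an error of order $C_0^{-1/2}$. The same scaling governs the loss of the single-photon reflection gate [5], which is optimal among exact passive gates [6].

Better performance is known with additional matter qubits or with post-selection. Sørensen and Mølmer [7] obtained an error of order $\ln C_0/C_0$ by measurement-induced entanglement, with the data held in a second qubit of each atom. Backup atoms allow a lossy operation to be repeated [8]. Heralded gates [9] reach small conditional errors but still fail with probability of order $C_0^{-1/2}$.

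Here we keep the memory of Ref. [2], in which the only matter qubit holds the data, and we post-select nothing. We obtain:

1. A Gaussian gate with one reflection and error $(2+o(1))\ln C_0/C_0$.
2. The asymptotically optimal single-pass error, including its constant.
3. The exact cooperativity threshold for arbitrarily small error with many passes.

Section II describes the system. Sections III, IV and V present the three results, and Sec. VI discusses their scope. The appendices contain the dispersive estimate and both lower bounds.

## II. Background and System Setup

### A. GKP Qubits and the Gate Error

We set $\hbar=1$ and $\hat a=(\hat q+i\hat p)/\sqrt2$, so that $D(\beta)=e^{-i\sqrt2\beta\hat p}$ for real $\beta$. The square-lattice codewords are $|\bar s\rangle\propto\sum_t|(2t+s)\sqrt\pi\rangle_q$, and $\bar X=e^{-i\sqrt\pi\hat p}$. Error correction removes any shift smaller than $\sqrt\pi/2$. With $\hat s=|1\rangle\langle1|_M$, the desired gate from the memory $M$ to the GKP qubit $G$ is

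$$C_X^{M\to G}=e^{-i\sqrt\pi\,\hat s\,\hat p_G}.$$

Let $M$ and $G$ be maximally entangled with references $R$ and $R'$. The ideal output is

$$|J\rangle=\frac{|00\rangle_{RM}|\Phi_0\rangle_{GR'}+|11\rangle_{RM}|\Phi_1\rangle_{GR'}}{\sqrt2},\tag{1}$$

where $|\Phi_0\rangle$ and $|\Phi_1\rangle=\bar X|\Phi_0\rangle$ are orthogonal Bell states. The gate error is $\mathcal E=1-\langle J|\rho|J\rangle$, with the logical output $\rho$ averaged over all measurement outcomes. We use ideal codewords to isolate the error due to the cavity, and comment on imperfect ones below.

### B. Atom-Cavity Reflection

We use the model of Ref. [2]. The level $|1\rangle_M$ couples to a single-sided cavity with strength $g$, through an excited level that decays back to $|1\rangle_M$ at rate $\gamma_m$. The level $|0\rangle_M$ is uncoupled. The cavity has output rate $\kappa_c$ and internal loss rate $\kappa_l$. The cavity and atomic detunings are $\Delta_c$ and $\Delta_a$. Define

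$$C_0=\frac{4g^2}{\kappa_l\gamma_m},\qquad \nu=\frac{C_0}{4},\qquad \zeta=\frac{\kappa_c}{\kappa_c+\kappa_l},\qquad \delta=\frac{2\Delta_a}{\gamma_m},\qquad c=\frac{C_0}{1+\delta^2}.$$

The cooperativity used in Ref. [2] is $C=(1-\zeta)C_0$.

For memory state $s$, a long pulse undergoes the isometry $V_s:\hat a^\dagger\mapsto r_s\hat b^\dagger+l_s\hat l^\dagger+f_s\hat f^\dagger$. Here $\hat b$ is the reflected mode, while the cavity-loss mode $\hat l$ and the atomic-emission mode $\hat f$ are discarded. Up to the sign convention for the detunings,

$$r_s=\frac{y_s-\kappa_c}{y_s+\kappa_c},\qquad l_s=-\frac{2\sqrt{\kappa_c\kappa_l}}{y_s+\kappa_c},\qquad f_0=0,\qquad |f_1|^2=c\,|l_1|^2,\tag{2}$$

with $y_0=\kappa_l-2i\Delta_c$ and $y_1=y_0+\kappa_lC_0/(1-i\delta)$.

Write $e_s=1-|r_s|^2=|l_s|^2+|f_s|^2$ and $\mu=(1+c)^{-1/2}$. Substituting Eq. (2) gives

$$l_1-l_0=\sqrt{\kappa_l/\kappa_c}\,(r_1-r_0),\qquad |r_1-r_0|^2=\nu e_0|f_1|^2,\tag{3}$$

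$$|l_0l_1|=\mu\sqrt{e_0e_1},\qquad |1-r_0^*r_1|^2=[1+(1+\nu)c]\,|l_0l_1|^2.\tag{4}$$

The empty-cavity loss satisfies $e_0\le\epsilon\equiv4\zeta(1-\zeta)$, with equality at $\Delta_c=0$.

### C. Allowed Protocols and the Coherent-State Gate

We fix $C_0$ and treat the *setting* $(\kappa_c,\Delta_c,\delta)$ as a design choice. A *protocol* is a finite adaptive sequence of the following operations:

- reflections at any setting;
- rotations and projective readouts of the memory qubit between reflections;
- arbitrary operations on the light, including storage and measurement.

A protocol is *single-pass* if all probe light is prepared in advance and reflected at one setting, with no operation on the memory during the reflection.

For comparison, the gate of Ref. [2] multiplies the memory coherence by

$$|\lambda|^2=\exp[-|\alpha|^2(|l_1-l_0|^2+|f_1|^2)].$$

Its beamsplitter, of reflectivity $\eta$, gives a shift of $\sqrt\pi$ when $(1-\eta)|\alpha(r_1-r_0)|^2=\pi/2$. Equation (3) and $(1-\zeta)+1/[(1-\zeta)C_0]\ge2/\sqrt{C_0}$ then bound its phase-flip probability at every setting:

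$$\frac{1-|\lambda|^2}{2}\ \ge\ \frac12\left(1-e^{-\pi/[(1-\eta)\sqrt{C_0}]}\right).\tag{5}$$

## III. A Gaussian Gate from One Squeezed Pulse

### A. Dispersive Reflection of a Bright Probe

A large displacement turns a weak conditional rotation into a conditional displacement [10, 11]. Take $\Delta_c=0$ and large $|\delta|$. Displace a probe state $|\varphi\rangle$ by $\alpha$, reflect it, and displace it by $-\alpha r_0$. Choose $\alpha$ so that $\beta=\alpha(r_1-r_0)$ is positive. Let $n_\gamma=|\alpha f_1|^2$ be the mean number of carrier photons scattered by an atom in $|1\rangle_M$.

Appendix A shows that, as $|\delta|\to\infty$ at fixed $n_\gamma$, the output becomes

$$D_b(\hat s\beta)\,D_l(\hat s\beta_l)\,D_f(\hat s\sqrt{n_\gamma})\,V_0|\varphi\rangle,\qquad \beta^2=\epsilon\nu n_\gamma,\quad \beta_l^2=(1-\zeta)^2C_0n_\gamma,\tag{6}$$

after a known phase rotation of the memory. For pulse length $\tau$, the excited population is of order $n_\gamma/(\gamma_m\tau)$. A long pulse therefore stays in the linear regime even though it is bright.

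### B. The Gate and Its Error

Squeezing is known to reduce loss-induced errors in dispersive gates and cat states [12]. We combine it with strong overcoupling, which makes $\beta_l$ negligible. The gate has three steps.

1. Reflect a squeezed vacuum with $\langle\hat q^2\rangle=1/(2S)$ as in Eq. (6).
2. Couple the reflected mode to the GKP qubit by the SUM gate $e^{-ik\hat q_b\hat p_G}$, with $k=\sqrt\pi/(\sqrt2\beta)$. This gate can be built from offline squeezing and feedforward [13].
3. Measure $\hat p_b$. For outcome $m$, apply $e^{i\sqrt2\beta m\hat s}$ to the memory.

**Theorem 1.** *As $|\delta|\to\infty$, this circuit converges to $C_X^{M\to G}$ followed by two independent noise processes. One is a Gaussian shift of $\hat q_G$ with variance $\Sigma$. The other multiplies the memory coherence by $e^{-\Gamma}$. Here*

$$\Sigma=\frac{\pi}{C_0n_\gamma}\Big(1+\frac{1-\epsilon}{\epsilon S}\Big),\qquad \Gamma=\frac{n_\gamma}{2}\big[1+(1-\zeta)^2C_0(1-\epsilon+\epsilon S)\big].\tag{7}$$

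*The quantity $\Xi=4\Sigma\Gamma/\pi$ is independent of $n_\gamma$. If $\Xi<1$, a suitable $n_\gamma$ gives $\mathcal E\le\Xi\ln(e/\Xi)$. With suitable $\zeta$ and $S$, this yields $\mathcal E\le(2+o(1))\ln C_0/C_0$.*

*Proof.* Step 3 is equivalent to applying $D_b(-\hat s\beta)$ and discarding the probe. Since

$$D_b(-\hat s\beta)\,e^{-ik\hat q_b\hat p_G}\,D_b(\hat s\beta)=e^{-i\sqrt\pi\hat s\hat p_G}\,e^{-ik\hat q_b\hat p_G},$$

the full circuit acts as

$$C_X^{M\to G}\;e^{-ik\hat q_b\hat p_G}\;e^{-i\sqrt2\,\hat s(\beta_l\hat p_l+\sqrt{n_\gamma}\,\hat p_f)}\;V_0|\varphi\rangle .$$

The quadratures $\hat q_b,\hat p_l,\hat p_f$ commute. In $V_0|\varphi\rangle$ they are independent centered Gaussian variables, with variances $[\epsilon+(1-\epsilon)/S]/2$, $(1-\epsilon+\epsilon S)/2$ and $1/2$. Averaging over them gives Eq. (7).

Put $y=\pi/(8\Sigma)$. The shift causes a logical error with probability at most $\operatorname{erfc}\sqrt y\le e^{-y}$. The memory suffers a phase flip with probability at most $\Gamma/2=\Xi y$. Choosing $n_\gamma$ so that $y=\ln(1/\Xi)$ gives the stated bound. Finally, $1-\zeta=C_0^{-2/3}$ and $\epsilon S=C_0^{1/6}$ give $\Xi=(2/C_0)[1+O(C_0^{-1/6})]$. ∎

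The scaling needs less squeezing than this last choice. Taking $1-\zeta=C_0^{-1/2}$ and $S=1/\epsilon\approx\sqrt{C_0}/4$ already gives $\Xi\le12/C_0$.

As an example, $C_0=2500$, $\zeta=0.99$ and $S=20$ (13 dB) give $\mathcal E<0.018$. For the same $C_0$, Eq. (5) gives at least $0.23$ at $\eta=0.9$, and at least $0.03$ for any $\eta$.

Suppose that the GKP input has Gaussian displacement noise of variance $\sigma^2$ in each quadrature. In addition to its own logical errors, this adds $\sigma^2$ to $\Sigma$ and $\pi\sigma^2/2$ to $\Gamma$. Both terms also occur for a perfect conditional displacement.

## IV. The Optimal Single-Pass Interface

The Gaussian gate is asymptotically within a factor of two of every single-pass protocol.

**Theorem 2.** *The infimum of the error over single-pass protocols is*

$$\mathcal E_1=\frac{\ln(eC_0/4)}{C_0}\left[1+O(C_0^{-1/4})\right].\tag{8}$$

Appendix B proves the lower bound. To attain it, we adapt the two-mode squeezing method of Shi and Zhuang [14].

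Let the probe be half of a two-mode squeezed vacuum with $N_S$ photons per mode, and retain the idler $\hat a_I$. After the reflection, define the canonical modes

$$\hat d=\frac{\sqrt{N_S+1}\,\hat b-r_0\sqrt{N_S}\,\hat a_I^\dagger}{\sqrt{1+\epsilon N_S}},\qquad \hat t=\frac{\sqrt{N_S+1}\,\hat a_I-r_0\sqrt{N_S}\,\hat b^\dagger}{\sqrt{1+\epsilon N_S}}.$$

The input is annihilated by $\sqrt{N_S+1}\,\hat a-\sqrt{N_S}\,\hat a_I^\dagger$, and the loss port starts in vacuum. Hence $\hat d$ annihilates $V_0|\varphi\rangle$. In Eq. (6), mode $d$ therefore holds the pure coherent state $|s\beta_d\rangle$, where

$$\beta_d^2=\beta^2\frac{N_S+1}{1+\epsilon N_S}\ \ge\ \nu n_\gamma\frac{\epsilon N_S}{1+\epsilon N_S}.$$

Mode $t$ is displaced by a known amount $s\beta_t$.

Choose orthonormal states $|\chi_0\rangle,|\chi_1\rangle$ such that

$$|s\beta_d\rangle=\cos\vartheta\,|\chi_s\rangle+\sin\vartheta\,|\chi_{1-s}\rangle,\qquad \sin2\vartheta=e^{-\beta_d^2/2},\quad \vartheta<\pi/4 .$$

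Controlled on $|\chi_1\rangle$, apply $\bar X$ to $G$ and $D_t(-\beta_t)$ to $t$. Then measure $d$ in the basis $|\chi_0\rangle\pm|\chi_1\rangle$, and apply $Z_M$ for the minus outcome.

The terms proportional to $\sin\vartheta$ are orthogonal to $|J\rangle$. In the remaining terms, only $l$ and $f$ carry information about $s$. The undisplaced mode $l$ is thermal with $\epsilon N_S$ photons, so

$$1-\mathcal E=\tfrac14\Big(1+\sqrt{1-e^{-\beta_d^2}}\Big)\Big(1+e^{-n_\gamma/2-\beta_l^2(\epsilon N_S+1/2)}\Big).$$

Let $\zeta\to1$ at fixed $\epsilon N_S$, so that $\beta_l\to0$, and then let $\epsilon N_S\to\infty$. With $n_\gamma=\ln\nu/\nu$, the error tends to $(1+\ln\nu)/(4\nu)+O(\ln^2\nu/\nu^2)$. This proves the upper bound in Eq. (8).

## V. Multi-Pass Interface and the Cooperativity Threshold

Repeated reflections, interleaved with memory rotations, can remove the error floor altogether.

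### A. A Single-Photon Probe

Use the balanced setting [5], namely $\Delta_c=\delta=0$ and $\kappa_c=\kappa_l\sqrt{1+C_0}$. Then $r_1=-r_0=\sqrt T$, where

$$T=\left(\frac{\sqrt{1+C_0}-1}{\sqrt{1+C_0}+1}\right)^2 .\tag{9}$$

Let an ancillary GKP qubit $P$ control the path of one photon. The photon takes a reference path if $P=0$ and reflects from the cavity if $P=1$. The paths then meet on a balanced beamsplitter followed by photodetectors. After a known phase correction on $P$, this *probe* has the Kraus operators

$$\text{click: }\ |0\rangle\langle0|_P+\sqrt T\,|1\rangle\langle1|_P\otimes Z_M,\qquad\quad \text{no click: }\ |1\rangle\langle1|_P\otimes K.\tag{10}$$

Here $K$ is $\operatorname{diag}(l_0,l_1)$ or $\operatorname{diag}(0,f_1)$, and $\sum K^\dagger K=(1-T)\mathbb 1$.

The routing consumes one offline resource state $|\bar0\rangle|\text{ref}\rangle+|\bar1\rangle|\text{cav}\rangle$. We measure the $ZZ$ parity of its GKP half with $P$, by a CNOT and a readout of that half, and swap the paths for odd parity. All other optical steps below are logical GKP operations, for which Gaussian operations and GKP ancillas are universal [15].

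### B. Memory to GKP State Transduction

Introduce a GKP flag qubit $F$ and the unnormalized states

$$|u,v\rangle=\sqrt u\,|0\rangle_F|\phi\rangle_M+\sqrt v\,|1\rangle_F\,X|\phi\rangle_M .\tag{11}$$

Here $|\phi\rangle$ is the data up to a known unitary, and it may be entangled with other systems. The total weight $u+v$ is the probability of reaching this stage.

When $u=v$, the data is immune to photon loss. If any diagonal operator $K$ acts on $M$, a $Z$ readout of $M$ with outcome $s$ leaves

$$\sqrt v\,K_{ss}\,X^s|\phi\rangle_F .\tag{12}$$

This is one-bit teleportation [16], and it transfers the data exactly. Our protocol creates a small weight $v$ at a correspondingly small risk. It then amplifies $v$ by exposing only a protected component to the cavity.

**Seeding.** Prepare $P$ in $\sqrt{1-x}\,|0\rangle+\sqrt x\,|1\rangle$ and probe. With probability $(1-T)x$ there is no click, and we declare failure. Otherwise, apply a Hadamard gate to $M$ and rename $P$ as $F$. This gives $u_0=1-x$ and $v_0=Tx$.

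**Amplification.** Suppose $u\ge v$. Apply the optical isometry

$$|0\rangle_F\mapsto\sqrt{1-v/u}\,|+\rangle_F|0\rangle_P+\sqrt{v/u}\,|0\rangle_F|1\rangle_P,\qquad |1\rangle_F\mapsto|1\rangle_F|1\rangle_P .$$

The state becomes

$$\sqrt{u-v}\,|+\rangle_F|0\rangle_P|\phi\rangle+\sqrt v\,\big(|0\rangle_F|\phi\rangle+|1\rangle_FX|\phi\rangle\big)|1\rangle_P .$$

Now probe. There are two cases.

- *No click.* Only the $P=1$ component remains, and it has the protected form. Equation (12) completes the transfer.
- *Click.* Measure $F$ in the $Z$ basis. Outcome $j$ leaves
$$\sqrt{(u-v)/2}\;|0\rangle_P|\phi\rangle+\sqrt{Tv}\;|1\rangle_P\,ZX^j|\phi\rangle .$$
The operator $ZX^j$ is $Z$ or $iY$. A Clifford gate on $M$ and a phase gate on $P$ restore the form (11), with $P$ as the new flag.

Adding the weights of the two click outcomes gives

$$(u,v)\mapsto(u-v,\ 2Tv).\tag{13}$$

Neither case damages the data, and $v$ grows whenever $T>1/2$.

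**Termination.** After $N$ rounds, $v_N=(2T)^NTx$ and $u_N=1-x-\sum_{k<N}v_k$. Choose

$$\frac1x=1+T\sum_{k=0}^N(2T)^k .$$

Then $u_k=\sum_{j=k}^Nv_j$. In particular $u_k\ge v_k$ in every round and $u_N=v_N$, so Eq. (12) completes the transfer. Only the seeding step can fail, and it does so with probability

$$p_N=\frac{1-T}{1+T\sum_{k=0}^N(2T)^k}.\tag{14}$$

### C. The Gate and the Threshold

Once the data is optical, we apply the logical CNOT to $G$ and return the data to the empty memory. To do so, prepare $M$ in $|+\rangle$ and run the seeding step with $x=1/(1+T)$. A click heralds an exact memory-GKP Bell pair, and occurs with probability $2T/(1+T)$. This is at least $2/3$ when $T\ge1/2$. We make up to $N'$ attempts and then teleport the data into $M$. This proves part (a) of the following theorem. Appendix C proves part (b).

**Theorem 3.** *The infimum of $\mathcal E$ over all protocols is zero if and only if $T\ge1/2$, that is, $C_0\ge16+12\sqrt2$.*

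*(a) If $T\ge1/2$, at most $N+N'+1$ single-photon reflections implement $C_X^{M\to G}$ exactly, except for a heralded failure of probability at most $p_N+3^{-N'}$. Here $p_N\le(2T)^{-N}$, and $p_N=1/(N+3)$ at $T=1/2$.*

*(b) If $T<1/2$, every protocol has $\mathcal E\ge(3-Q)^2/1280>0$, where $Q=\max\{2,(1+T)/(1-T)\}$. This holds for any number of reflections and photons.*

In the notation of Ref. [2], the threshold is $C=2+2\sqrt2\approx4.8$ at $\zeta=(2+\sqrt2)/4\approx0.85$. For $C=18$ and $\zeta=0.95$, we have $C_0=360$ and $T=0.81$. Equation (14) then gives a transfer failure probability of $1.2\times10^{-3}$ with ten reflections and below $10^{-5}$ with twenty. Equation (5) exceeds $0.07$ for the same cavity.

Additional loss in the cavity path only lowers $T$, because its Kraus operators are also diagonal. If every other elementary operation has diamond-norm error at most $\eta_0$, the total error increases by $O((N+N')\eta_0)$. For fixed $T>1/2$, the interface therefore reaches error $O(\eta_0\ln(1/\eta_0))$, with no floor set by the cavity.

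## VI. Conclusions and Outlook

The $C_0^{-1/2}$ error of earlier memory-GKP gates is not intrinsic to the atom-cavity system. One squeezed pulse lowers it to order $\ln C_0/C_0$, which is optimal for a single pass. Repeated reflections remove it exactly when a reflected photon survives with probability at least one half. The same value limits loss-tolerant photonic codes [17], although here the data starts in an unencoded atom.

These statements concern the reflection model of Eq. (2). They do not cover driving the optical transition or rotating the memory during a pulse. Theorems 1 and 2 assume ideal optics outside the cavity. The multi-pass gate also needs non-Gaussian resources, optical storage for the duration of the gate, and the absence of decay to $|0\rangle_M$ assumed in Ref. [2].

Three questions remain open:

1. What is the exact minimum error below the threshold? We have not optimized the constant in Theorem 3(b).
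2. Can a Gaussian circuit close the factor of two between Theorems 1 and 2?
3. What error is attainable when spontaneous emission can flip the memory?

## Appendix A: Accuracy of the Dispersive Limit

Linearity gives $V_sD(\alpha)=D_b(\alpha r_s)D_l(\alpha l_s)D_f(\alpha f_s)V_s$. Apply $D_b(-\alpha r_0)$, and also $D_l(-\alpha l_0)$, which acts on a discarded mode. Up to a known $s$-dependent phase and the phase convention for $\hat f$, Eq. (3) gives exactly the displacements in Eq. (6).

The only approximation is therefore the replacement of $V_1|\varphi\rangle$ by $V_0|\varphi\rangle$. We have $V_0^\dagger V_1=m^{\hat n}$, where $\hat n$ counts probe photons and

$$m=r_0^*r_1+l_0^*l_1=1-\frac{2\zeta C}{1+C-i\delta}.$$

For $|m|\le1$, Taylor's theorem gives

$$\operatorname{Re}(1-m^n)\le n\operatorname{Re}(1-m)+\tfrac12n(n-1)|1-m|^2 .$$

Hence

$$\|(V_1-V_0)|\varphi\rangle\|^2\le\frac{4\,(C\langle\hat n\rangle+C^2\langle\hat n^2\rangle)}{\delta^2}.$$

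The probe is independent of the data, so the convergence holds in diamond norm.

## Appendix B: Lower Bound for Single-Pass Protocols

### 1. Reduction to a Generating Function

We may assume that the optical state is pure. Let $\chi(z)=\langle z^{\hat n}\rangle$, where $\hat n$ counts all photons sent to the cavity. A prior rotation of $M$ can be absorbed into the basis of $R$.

The channel depends on the environment only through the Gram matrix of its two single-photon states. That matrix has diagonal entries $e_s$ and off-diagonal entry $l_0^*l_1$. By Eq. (4), we can reproduce it with three modes:

- one common mode, which receives a photon with probability $\mu e_s$;
- one private mode for each $s$, which receives it with probability $h_s=(1-\mu)e_s$.

Count the photons in these modes. A photon in a private mode leaves a product state across the cut between $RM$ and the optics, in which we include $R'$. Otherwise, $k$ photons in the common mode leave a state $(|00\rangle|u_k\rangle+|11\rangle|v_k\rangle)/\sqrt2$. These vectors satisfy

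$$\sum_k\|u_k\|^2=\chi(1-h_0),\qquad \sum_k\|v_k\|^2=\chi(1-h_1),$$

$$\sum_k\xi^k\langle u_k|v_k\rangle=\chi(r_0^*r_1+\xi\,l_0^*l_1)\qquad(|\xi|\le1).$$

For several pulses, $k$ lists their counts and the exponent of $\xi$ is the total.

All later operations are local across the cut, with classical communication. They cannot increase the trace norm of the partial transpose, and half of that norm bounds the overlap with $|J\rangle$ [18]. For a pure state with Schmidt weights $\lambda_\pm$, the norm is $(\sqrt{\lambda_+}+\sqrt{\lambda_-})^2$. Therefore

$$1-\mathcal E\le\frac12+\frac12\sum_k\sqrt{\|u_k\|^2\|v_k\|^2-|\langle u_k|v_k\rangle|^2}\ \le\ \frac12+\frac12\sqrt{\mathcal P-\Lambda^2}.\tag{B1}$$

Here $\mathcal P=\chi(1-h_0)\chi(1-h_1)$, and $\Lambda$ is the maximum of $|\chi|$ on the disc $\mathcal D$ with center $z_\star=r_0^*r_1$ and radius $\ell=|l_0l_1|$. The last step uses the Cauchy-Schwarz inequality and the triangle inequality in $\mathbb R^2$. The disc lies inside the unit disc, because $|z_\star|+\ell\le\sqrt{(1-h_0)(1-h_1)}<1$.

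Put $h=\sqrt{h_0h_1}=\ell(\sqrt{1+c}-1)$. Chebyshev's sum inequality gives

$$\mathcal P\le\chi\big((1-h_0)(1-h_1)\big)\le\chi\big((1-h)^2\big).\tag{B2}$$

### 2. Settings with $c>C_0^{-1/4}$

Equation (B2) implies $1-\mathcal P\ge\frac12\langle\min(1,2h\hat n)\rangle$. Since $|1-z_\star^n|\le\min(2,n|1-z_\star|)$, we obtain

$$1-\Lambda\le\max\big(4,\,|1-z_\star|/h\big)\,(1-\mathcal P).$$

By Eq. (4),

$$\frac{|1-z_\star|}{h}=\sqrt{1/c+1+\nu}\,\Big(\sqrt{1/c+1}+\sqrt{1/c}\Big)=O(C_0^{5/8}).$$

Thus either $\Lambda\ge1/2$, or $1-\mathcal P$ is at least a constant times $C_0^{-5/8}$. In both cases, Eq. (B1) gives an error larger than Eq. (8) for large $C_0$.

### 3. Settings with $c\le C_0^{-1/4}$

We use the two-constants theorem [19]. Since $\chi$ is holomorphic, with $|\chi|\le1$ on the unit disc and $|\chi|\le\Lambda$ on $\mathcal D$, it satisfies

$$|\chi(z)|\le\Lambda^{\omega(z)}$$

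between the two circles. Here $\omega$ is the harmonic function equal to $1$ on $\partial\mathcal D$ and $0$ on the unit circle. We set $\omega=1$ inside $\mathcal D$.

Apply this at $z_h=(1-h)/(1+h)$. Since $z_h\ge(1-h)^2$, Eq. (B2) gives $\mathcal P\le\Lambda^{\omega(z_h)}$.

The map $w=(1+z)/(1-z)$ sends the unit disc to the right half-plane and $z_h$ to $U=1/h$. By Eq. (4), it sends $\mathcal D$ to a disc whose radius $\varrho$ and center $w_\star=X+iY$ satisfy

$$\varrho=\frac{2}{\ell(1+\nu)c},\qquad |w_\star|\le1+\varrho\sqrt{1+(1+\nu)c}.$$

Let $A=\sqrt{X^2-\varrho^2}$. Outside this disc,

$$\omega=\frac{\ln\big|(w+A-iY)/(w-A-iY)\big|}{\operatorname{arsinh}(A/\varrho)} .$$

At $w=U$, the numerator equals $\operatorname{artanh}[2AU/(U^2+A^2+Y^2)]$. Using $\operatorname{artanh}t\ge t\ge\operatorname{arsinh}t$, we find

$$\omega(z_h)\ge\frac{2\varrho h}{1+h^2|w_\star|^2},\qquad \varrho h=\frac{2}{(1+\nu)(\sqrt{1+c}+1)}.$$

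For large $C_0$ the right side is below one, so the bound also holds when $z_h\in\mathcal D$.

Because $h\le c/2$, we have $h|w_\star|=O(C_0^{-1/4})$. Hence $\Lambda^2\ge\mathcal P^{1+\nu'}$ for some $\nu'=\nu[1+O(C_0^{-1/4})]$, uniformly over probes and settings. Finally,

$$\max_{0\le\mathcal P\le1}\big(\mathcal P-\mathcal P^{1+\nu'}\big)=\frac{\nu'}{(1+\nu')^{1+1/\nu'}}=1-\frac{1+\ln\nu'}{\nu'}+O\Big(\frac{\ln^2\nu'}{\nu'^2}\Big).$$

Substituting into Eq. (B1) completes the proof of Theorem 2. ∎

## Appendix C: Lower Bound below the Threshold

### 1. Reduction to Single Photons

Spread each probe mode evenly over $L$ modes, reflect them in turn, and recombine them. By linearity, this leaves the channel unchanged.

For $n$ photons, the probability that some mode contains two or more is at most $n(n-1)/(2L)$. By dominated convergence, removing these events changes the output by an amount that vanishes as $L\to\infty$. It therefore suffices to treat protocols in which every reflection contains at most one photon.

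### 2. A Quantity That Cannot Decrease

Since $T<1/2$, we have $2\le Q<3$. Set

$$x_0=\frac{1+Q}{4},\qquad d=1-x_0,\qquad a=x_0+\frac d2,\qquad b=\frac{d}{40}.$$

Let $\mathcal W$ be the convex hull of the following operators on $RM$:

$$W_\Phi=\Phi-a,\qquad D_{\sigma,x}=x\sigma_R-bx^2 .$$

Here $\Phi$ is any maximally entangled projector, $\sigma_R$ is a Pauli operator along any axis of $R$, and $x$ is real. For an unnormalized state define

$$\mathcal V(\rho)=\sup_{W\in\mathcal W}\operatorname{Tr}W\rho .$$

Split the protocol into branches according to all measurement outcomes and all photons lost into $l$ or $f$. We track the sum of $\mathcal V(\rho_{RM})$ over the branches. Initially it is at least $1-a=d/2$.

**The final sum is at most $\mathcal E/b$.** Consider a pure state with infidelity $E$ to $|J\rangle$. Since $\langle J|\sigma_R|J\rangle=0$, we have $|\langle\sigma_R\rangle|\le2\sqrt E$. Hence

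$$b\langle D_{\sigma,x}\rangle\le2b|x|\sqrt E-b^2x^2\le E .$$

Since $\langle J|\Phi|J\rangle\le1/2$, we also have $\langle\Phi\rangle\le(2^{-1/2}+\sqrt E)^2\le3/4+3E$. As $a\ge3/4$ and $b\le1/3$, this gives $b\langle W_\Phi\rangle\le E$. Thus $bW\le\mathbb 1-|J\rangle\langle J|$ for every $W\in\mathcal W$, which proves the claim.

If no operation decreases the sum, then $\mathcal E\ge bd/2=(3-Q)^2/1280$, as required. We check each operation.

Memory rotations preserve $\mathcal W$. Optical operations split $\rho_{RM}$ into a sum, and $\mathcal V$ is subadditive. The expectation of any $D_{\sigma,x}$, summed over branches, is conserved by every operation because $R$ is untouched. It remains to treat $W=W_\Phi$ under readout and reflection. We choose the basis of $R$ so that $\Phi$ projects onto $|00\rangle+|11\rangle$.

**Readout.** Let $\Pi_s$ be the memory projectors. The operator

$$\Pi_0D_{Z,x_0}\Pi_0+\Pi_1D_{Z,-x_0}\Pi_1-W$$

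has diagonal entries $a-\frac12+x_0-bx_0^2\ge Q/2$ on $|ss\rangle$ and $a-x_0-bx_0^2\ge0$ on $|1-s,s\rangle$. Its only off-diagonal entries connect $|00\rangle$ and $|11\rangle$ and have modulus $1/2$. It is therefore positive semidefinite, and readout cannot decrease the sum.

### 3. One Reflection

Write $\rho_{RM}=\rho^{(0)}+\rho^{(1)}$ according to the probe photon number. On the memory, let

$$\mathsf R=\operatorname{diag}(r_0,r_1),\qquad \mathsf L=\operatorname{diag}(l_0,l_1),\qquad \mathsf F=\operatorname{diag}(0,f_1).$$

The three branches are $\rho^{(0)}+\mathsf R\rho^{(1)}\mathsf R^\dagger$, $\mathsf L\rho^{(1)}\mathsf L^\dagger$ and $\mathsf F\rho^{(1)}\mathsf F^\dagger$. It suffices to find $W_l,W_f\in\mathcal W$ such that

$$H\equiv\mathsf R^\dagger W\mathsf R+\mathsf L^\dagger W_l\mathsf L+\mathsf F^\dagger W_f\mathsf F-W\ \ge\ 0 .\tag{C1}$$

Let $\theta=1-\mu^2$, so that $|l_1|^2=\mu^2e_1$ and $|f_1|^2=\theta e_1$. Let $q=|1-r_0^*r_1|/\sqrt{e_0e_1}$, which is the hyperbolic invariant used in Ref. [6]. Equation (4) and $c\le C_0$ give

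$$q^2=1+\nu\theta,\qquad 1\le q\le\frac{2+C_0}{2\sqrt{1+C_0}}=\frac{1+T}{1-T}\le Q .$$

Define

$$w_0=\frac{q-\mu}{Q-\mu}\in(0,1],\qquad w_1=\theta+\mu^2w_0\ge w_0,\qquad y=\frac{(2w_1-\theta)\,x_0}{\theta},$$

and choose

$$W_l=(1-w_0)W_{\Phi'}+w_0D_{Z,x_0},\qquad W_f=D_{Z,-y}.$$

Here $\Phi'$ projects onto $|00\rangle+e^{i\varphi}|11\rangle$. We choose $\varphi$ so that $\langle00|\mathsf L^\dagger\Phi'\mathsf L|11\rangle$ has the same phase as $1-r_0^*r_1$.

The nonzero entries of $H$ are then

$$\langle ss|H|ss\rangle=e_sw_s\big(a-\tfrac12+x_0-t_s\big),$$

$$\langle1-s,s|H|1-s,s\rangle=e_sw_s\,(a-x_0-t_s),$$

$$|\langle00|H|11\rangle|=\tfrac12\sqrt{e_0e_1}\,[\,q-(1-w_0)\mu\,]=\tfrac12\sqrt{e_0e_1}\,Qw_0,$$

together with the conjugate off-diagonal entry. Here $t_0=bx_0^2$ and $t_1=bx_0^2(4w_1/\theta-3)$.

Below the threshold, $\nu<33/4$. Also $(q+\mu)(Q-\mu)\ge(1+\mu)(2-\mu)\ge2$. Hence

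$$\frac{w_1}{\theta}\le1+\frac{w_0}{\theta}=1+\frac{1+\nu}{(q+\mu)(Q-\mu)}<\frac{45}{8},$$

which gives $t_s\le20b=d/2$ for both values of $s$.

The entries on $|1-s,s\rangle$ are therefore nonnegative. The entries on $|ss\rangle$ are at least $e_sw_s(2x_0-\frac12)=e_sw_sQ/2$. Since $w_1\ge w_0$, the remaining $2\times2$ block has nonnegative determinant. This proves Eq. (C1) at every setting, and completes the proof of Theorem 3(b). ∎
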